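\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Pb}{\mathcal P}
\newcommand{\Sb}{\mathcal S}
\newcommand{\Eb}{\mathcal E}

\title{Families with given minimum degree and no perfect matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how large a family of $k$-subsets of $\{1,\dots,n\}$ can be if it has no perfect matching and every $\ell$-set lies in at least $D$ of its members. For graphs, the answer follows from a 1962 theorem of Erd\H{o}s. For $k\ge3$, $\ell=k-1$ and large $n$, we find the exact answer for every $D$ above a constant depending on $k$: the maximum is attained by a parity barrier or by the space barrier. This covers the range between Kleitman's bound on the size and the codegree threshold of R\"odl, Ruci\'nski and Szemer\'edi. For every $1\le\ell\le k-1$ we also find the exact answer when $Cn^{k-\ell-1}\le D\le cn^{k-\ell}$, where $C$ and $c>0$ depend only on $k$.
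\end{abstract}

\section{Introduction}
Let $n=ks$, and let $\F$ be a family of $k$-subsets of $[n]=\{1,\dots,n\}$. A \emph{matching} is a collection of pairwise disjoint members of $\F$, and it is \emph{perfect} if it has $s$ members. The \emph{degree} of a set is the number of members containing it. We write $\delta_\ell(\F)$ for the least degree of an $\ell$-set, and call $\delta_{k-1}(\F)$ the \emph{minimum codegree}.

Either a large size or a large minimum degree forces a perfect matching. Kleitman \cite{kleitman} proved that $|\F|>\binom{n-1}{k}$ suffices. R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs} found the exact minimum codegree that suffices for large $n$, which is $n/2-O(1)$. Kleitman's bound is attained by a family with an isolated vertex, so even a weak degree condition should improve it.

\begin{question}\label{q}
What is the largest size $m_\ell(n,k,D)$ of a family $\F$ with no perfect matching and with $\delta_\ell(\F)\ge D$?
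\end{question}

For $k=2$, the answer follows from the theorem of Erd\H{o}s \cite{erdos} on non-Hamiltonian graphs of given minimum degree. Balogh, Kostochka and Treglown \cite{bkt} answered the corresponding question for clique factors in graphs.

For $k\ge3$, the results we know of concern the two ends of the range. At the lower end, Frankl \cite{frankl-main} determined $m_1(n,k,1)$ for large $n$, and Martin and Patk\'os \cite{mp} studied small minimum degree when $s$ is fixed and $k$ grows. Singhal \cite{singhal} extended Frankl's theorem, for $k\ge100$, to families in which every small set of vertices can be covered by a matching. At the upper end, Keevash, Knox and Mycroft \cite{kkm} and Han \cite{han} characterized the families with no perfect matching and minimum codegree at least $(1/k+o(1))n$ and $n/k$, respectively. These characterizations do not apply below $n/k$.

Three constructions will appear in our answer.

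\begin{example}
Let $A\subseteq[n]$ and $i\in\{0,1\}$ satisfy $|A|\not\equiv is\pmod 2$. The \emph{parity barrier} $\Pb(A,i)$ consists of the $k$-sets $F$ with $|F\cap A|\equiv i\pmod2$. Summing $|F\cap A|$ over $s$ disjoint members shows that it has no perfect matching.
\end{example}

\begin{example}
The \emph{space barrier} $\Sb$ consists of the $k$-sets that meet a fixed set of $s-1$ vertices. It has no perfect matching, and its minimum codegree is $s-1$.
\end{example}

\begin{example}
Let $C$ and $S$ be disjoint sets with $|C|=b$ and $|S|=b-1$. The \emph{Erd\H{o}s barrier} $\Eb_b$ consists of the $k$-sets $F$ with $|F\cap C|\le|F\cap S|$. No matching in it covers $C$. For $k=2$, the maximum in Question \ref{q} is always attained by such a graph.
\end{example}

Our main theorem answers Question \ref{q} for codegrees, apart from a bounded number of values of $D$.

\begin{thm}\label{thm:main}
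For every $k\ge3$ there are $d_0$ and $n_0$ such that the following holds for $n=ks\ge n_0$ and $d\ge d_0$. If $\F$ has no perfect matching and $\delta_{k-1}(\F)\ge d$, then $|\F|\le|\F'|$ for some parity barrier or space barrier $\F'$ with $\delta_{k-1}(\F')\ge d$.
\end{thm}

Unless $d$ is close to $n/2$, it is easy to say which barrier is best.

\begin{cor}\label{cor}
Fix $k\ge3$ and $\gamma>0$. Let $n=ks$ be sufficiently large and let $d$ be an integer with $d_0\le d\le(1/2-\gamma)n$. Let $a$ be the least odd integer with $a\ge d+2\lfloor k/2\rfloor-1$, and put $p=\sum_j\binom a{2j}\binom{n-a}{k-2j}$. Then
\[
m_{k-1}(n,k,d)=\begin{cases}\max\left\{p,\ \binom nk-\binom{n-s+1}{k}\right\}&\text{if }d<s,\\ p&\text{if }d\ge s.\end{cases}
\]
\end{cor}

Thus, as $d$ grows, the optimum passes from a parity barrier to the space barrier, and returns to a parity barrier at $d=s$. For small degrees we can handle every $\ell$.

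\begin{thm}\label{thm:small}
For every $k\ge3$ there are $d_0$ and $\varepsilon>0$ such that the following holds. Let $1\le\ell\le k-1$, $n=ks$ and $D=d\binom n{k-\ell-1}$, where $d$ is a real number with $d_0\le d\le\varepsilon n$. If $\F$ has no perfect matching and $\delta_\ell(\F)\ge D$, then $|\F|\le|\F'|$ for some $\F'$ with $\delta_\ell(\F')\ge D$ which is
\begin{itemize}
\item a parity barrier, if $\ell\ge2$;
\item a parity barrier or an Erd\H{o}s barrier, if $\ell=1$.
\end{itemize}
\end{thm}

The proof of Theorem \ref{thm:small} follows the plan of Singhal \cite{singhal}. One finds a small set of vertices that no matching covers, passes to the small sets that extend freely to members of $\F$, and observes that the pairs among them form a graph which controls the problem. Singhal obtains the free extensions by shifting. Since shifting can destroy a minimum degree condition, we use kernels instead, as in the delta-system method. We find the uncoverable set in Section \ref{sec:block}, reduce to a statement about graphs in Section \ref{sec:red}, and prove that statement in Section \ref{sec:graph}.

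In Section \ref{sec:linear} we treat $d>\varepsilon n$, which completes the proof of Theorem \ref{thm:main}. That section uses the absorbing method of \cite{rrs}, in the form developed by Lo and Markstr\"om \cite{lm} and Han \cite{han}, and the division into space and divisibility obstructions due to Keevash and Mycroft \cite{km}. It also relies on two recent preprints \cite{clz,csw}.

\section{Definitions and preliminary observations}
We call elements of $[n]$ \emph{vertices}, write $T+y$ for $T\cup\{y\}$, and write $\F[X]$ for the family of members contained in $X$. A \emph{blocking set} is a set of vertices covered by no matching. The \emph{density} of $\F$ is $|\F|/\binom nk$. The integer $k\ge3$ is fixed, and $\alpha\ll\beta$ means that $\alpha$ is positive and sufficiently small in terms of $\beta$ and $k$.

\subsection{Sizes of the barriers}
Put
\[
\rho(x)=\frac{1+(1-2x)^k}{2},\qquad \sigma=1-\left(1-\frac1k\right)^k.
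\]
The space barrier has density $\sigma+o(1)$.

For a parity barrier we may assume $a=|A|\le n/2$, by passing to the complement of $A$. Its size is $\frac12\left(\binom nk+(-1)^iK\right)$, where $K$ is the coefficient of $z^k$ in $(1-z)^a(1+z)^{n-a}$. We have $K=((1-2a/n)^k+o(1))\binom nk$. So the density is $\rho(a/n)+o(1)$ if $i=0$, and at most $1/2+o(1)$ if $i=1$.

Increasing $a$ by one decreases $K$ by twice the coefficient of $z^{k-1}$ in $(1-z)^a(1+z)^{n-a-1}$. This coefficient is positive when $a/n$ is bounded away from $1/2$. In that range, for odd $a$, the minimum codegree of $\Pb(A,0)$ is $\max\{0,a-2\lfloor k/2\rfloor+1\}$. These observations show that Theorem \ref{thm:main} implies Corollary \ref{cor}.

We will need one further comparison.

\begin{lemma}\label{l:phi}
Let $\varphi(x)=1-(1-x)^k+(1-kx)^k$. If $0<x<1/k$, then $\varphi(x)<\max\{\rho(x),\sigma\}$.
\end{lemma}
\begin{proof}
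If $t=kx\le1/3$, then $\varphi(x)\le t+(1-t)^3<1-t\le\rho(x)$. The derivative $k(1-x)^{k-1}-k^2(1-kx)^{k-1}$ changes sign once on $(0,1/k)$, from negative to positive. Moreover $\varphi(1/k)=\sigma$ and $\varphi(1/(3k))\le17/27<1-1/e<\sigma$. Hence $\varphi<\sigma$ on $[1/(3k),1/k)$.
\end{proof}

\subsection{Finding matchings}
We use the following consequences of known results.

\begin{fact}[Daykin and H\"aggkvist \cite{dh}]\label{f:dh}
A $k$-partite family of $k$-sets with parts of size $m$ has a perfect matching if every vertex has degree at least $(1-\frac1{2k})m^{k-1}$.
\end{fact}

\begin{fact}[\cite{rrs}, \cite{frankl-emc}]\label{f:r}
Let $\G$ be a family of $k$-sets on $N\ge2k(r+k)$ vertices. If $\delta_{k-1}(\G)\ge r$, or if $|\G|>\binom Nk-\binom{N-r+1}k$, then $\G$ has a matching of size $r$.
\end{fact}

The next bound is a standard greedy estimate.

\begin{lemma}\label{l:few}
If a family $\G$ of $k$-subsets of $[n]$ has maximum vertex degree at most $\Delta$ and no matching of size $\nu+1$, then $|\G|\le\nu\Delta+2k^2\nu^2n^{k-2}$.
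\end{lemma}
\begin{proof}
We may assume $\nu\ge1$. At most $\nu$ vertices have degree above $2k\nu n^{k-2}$, since otherwise we could greedily choose disjoint members through $\nu+1$ of them. These vertices lie in at most $\nu\Delta$ members. Take a maximal matching among the other members. Each of those members contains one of its at most $k\nu$ vertices.
\end{proof}

\subsection{Fractional covers}
The following two results are needed only in Section \ref{sec:linear}.

\begin{fact}[Cao, Liu and Zhang {\cite[Lemma 3.2]{clz}}; see also \cite{csw}]\label{f:cover}
Fix $0<x<1/k$, and consider families of $k$-sets on $n\to\infty$ vertices whose matchings have size at most $xn$. Then the vertices can be given weights in $[0,1]$, with mean at most $x+o(1)$, so that all but $o(n^k)$ members have total weight at least $1$.
\end{fact}

For a probability law $\mu$ on $[0,1]$, let $\Phi(\mu)$ be the probability that $k$ independent samples have sum at least $1$. Let $\mathsf B_x$ be the law on $\{0,1\}$ with mean $x$.

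\begin{fact}[Chi, Sun and Wang {\cite[Theorem 1.2]{csw}}]\label{f:tail}
If $\mu$ has mean at most $x$, where $0\le x\le1/k$, then $\Phi(\mu)\le\max\{1-(1-x)^k,(kx)^k\}$. If equality holds, then $\mu$ is $\mathsf B_x$ or the law on $\{0,1/k\}$ with mean $x$.
\end{fact}

\section{$\F$ has a small blocking set}\label{sec:block}
We begin the proof of Theorem \ref{thm:small}. Choose constants $\varepsilon,1/d_0\ll\eta\ll1/k$. Until the end of Section \ref{sec:graph}, implied constants depend only on $k$.

Let $a$ be the least odd integer with $a\ge(1+\eta)d$, and let $|A|=a$. In $\Pb(A,0)$, an $\ell$-set meeting $A$ in an odd number of vertices has degree at least $(a-\ell)\binom{n-a-\ell}{k-\ell-1}\ge D$. Any other $\ell$-set has degree at least $\binom{n-a-\ell}{k-\ell}\ge D$. This barrier omits at most $a\binom n{k-1}$ sets, so we are done unless
\begin{equation}\label{e:missing}
\binom nk-|\F|\le(1+2\eta)d\binom n{k-1}.
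\end{equation}
Assume \eqref{e:missing}, and let $L$ be the set of vertices of degree less than $\eta\binom n{k-1}$.

\begin{lemma}\label{l:L}
We have $|L|\le(1+4\eta)d$, and no matching of size at most $2d$ covers $L$. In particular, $L$ is a blocking set.
\end{lemma}
\begin{proof}
Let $L'\subseteq L$ have size at most $2d$. The number of omitted $k$-sets with exactly one vertex in $L'$ is at least
\[
|L'|\left(\binom{n-|L'|}{k-1}-\eta\binom n{k-1}\right)\ge|L'|(1-1.5\eta)\binom n{k-1}.
\]
So \eqref{e:missing} gives $|L'|\le(1+4\eta)d$, which proves the first assertion.

Suppose that a matching of size at most $2d$ covers $L$. By \eqref{e:missing}, only $O(d/\eta)$ vertices lie in more than $\eta\binom n{k-1}$ omitted sets. We extend the matching greedily to cover them. This is possible because each uncovered vertex has degree at least $\eta\binom n{k-1}$, while only $O(\varepsilon n^{k-1}/\eta)$ sets through it meet the vertices already used. Now split the remaining vertices into $k$ equal parts and apply Fact \ref{f:dh}. We obtain a perfect matching, a contradiction.
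\end{proof}

Call a nonempty set $K$ with $|K|\le k$ a \emph{kernel} if, for every set $U$ of at most $2kd$ vertices outside $K$, some member of $\F$ contains $K$ and avoids $U$. The kernels of size $k$ are exactly the members of $\F$. If $K$ is not a kernel, then
\begin{equation}\label{e:nonkernel}
\deg(K)\le2kd\,n^{k-|K|-1}.
\end{equation}
Let $B$ be the set of vertices $x$ for which $\{x\}$ is not a kernel. By \eqref{e:nonkernel}, we have $B\subseteq L$.

\begin{lemma}\label{l:nocover}
No collection of pairwise disjoint kernels covers $B$.
\end{lemma}
\begin{proof}
Given such a collection, discard the kernels that miss $B$, and add each uncovered vertex of $L$ as a singleton. This gives at most $|L|\le2d$ disjoint kernels covering $L$. Extend them one at a time to members of $\F$, each time avoiding the other sets of the current collection. The result contradicts Lemma \ref{l:L}.
\end{proof}

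The degree condition passes to kernels with almost no loss.

\begin{lemma}\label{l:ext}
Suppose that $1\le|T|\le\ell$ and that $T$ is not a kernel. Then all but $O(d^2n^{k-|T|-2})$ members containing $T$ contain a kernel of the form $T+y$. There are at least $(1-\eta)d$ kernels of this form.
\end{lemma}
\begin{proof}
Let $U$ be a set of at most $2kd$ vertices outside $T$ that meets every member containing $T$. Let $U_1$ consist of those $y\in U$ for which $T+y$ is a kernel. By \eqref{e:nonkernel}, only $O(d^2n^{k-|T|-2})$ members contain $T$ and avoid $U_1$. By averaging, some set $Z$ of $\ell-|T|$ vertices outside $T\cup U$ lies in only $O(d^2n^{k-\ell-2})$ of these members. Hence
\[
d\binom n{k-\ell-1}\le\deg(T\cup Z)\le|U_1|\binom n{k-\ell-1}+O(d^2n^{k-\ell-2}),
\]
and so $|U_1|\ge d-O(\varepsilon d)$.
\end{proof}

\section{Reduction to a graph problem}\label{sec:red}
Let $G$ be the graph on $[n]$ whose edges are the two-element kernels meeting $B$. By Lemmas \ref{l:L}--\ref{l:ext}, it satisfies the hypotheses of the following proposition. Put $\theta=1/(100k)$.

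\begin{prop}\label{p:graph}
Let $G$ be a graph, and let $B$ be a set of at most $(1+4\eta)d$ vertices, each of degree at least $(1-\eta)d$. If no matching in $G$ covers $B$, then one of the following holds.
\begin{enumerate}
\item[(i)] Some component of $G$ has odd order and is contained in $B$.
\item[(ii)] There are sets $I\subseteq C\subseteq B$ and a set $S$ disjoint from $C$, where $I$ is independent, $|I|\ge(1-4\eta)d$ and $|S|=(1+O(\eta))d$, such that:
\begin{itemize}
\item each vertex of $C$ has at most $\theta d$ neighbors outside $S$;
\item each vertex of $B\setminus(C\cup S)$ has more than $\theta d$ neighbors outside $S$;
\item each vertex of $S$ has at least $0.9d$ neighbors in $C$;
\item each vertex outside $S$ has at most $0.91d$ neighbors in $C$.
\end{itemize}
\end{enumerate}
\end{prop}

We postpone the proof to Section \ref{sec:graph}, and deduce Theorem \ref{thm:small} first.

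\subsection{An odd component}
Suppose that (i) holds, with component $A$. Then $|A|>(1-\eta)d$, so $|B\setminus A|\le5\eta d$.

Suppose that some $F\in\F$ meets $A$ in an odd number of vertices. We can greedily cover $B\setminus(A\cup F)$ by disjoint edges of $G$ that avoid $A\cup F$. The graph $G[A\setminus F]$ has even order and minimum degree at least $(1-\eta)d-k\ge|A|/2$, so it has a perfect matching by Dirac's theorem. Together with $F$, these edges contradict Lemma \ref{l:nocover}.

Therefore $\F\subseteq\Pb(A,0)$, and we may take $\F'=\Pb(A,0)$.

\subsection{A large independent set, $\ell\ge2$}
Suppose that (ii) holds and $\ell\ge2$. Greedily cover the at most $8\eta d$ vertices of $B\setminus I$ by disjoint edges of $G$. No pair in $I$ is a kernel. So by Lemma \ref{l:ext} we can greedily add $\lceil d/10\rceil$ further disjoint kernels of size three, each with at least two vertices in $I$.

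At most $(1+4\eta)d-d/5\le0.85d$ vertices of $I$ remain uncovered. Their neighbors lie outside $I$, where we have used at most $16\eta d+\lceil d/10\rceil$ vertices. Each of them therefore has more than $0.85d$ unused neighbors, and we can match them greedily. This contradicts Lemma \ref{l:nocover}, so this case does not occur.

\subsection{A large independent set, $\ell=1$}
Suppose that (ii) holds and $\ell=1$, so that $D=d\binom n{k-2}$. Define the \emph{excess} of a set $K$ to be $|K\cap C|-|K\cap S|$. Let $\G$ consist of the members of $\F$ with positive excess. Put $b=|C|$ and $r=|C|-|S|$, and note that $|r|=O(\eta d)$.

\begin{claim}
We have $r\ge1$, and $\G$ has no matching of size $r$.
\end{claim}
\begin{proof}
Otherwise, take $\max\{r,0\}$ disjoint members of $\G$. Their total excess is at least $r$. Greedily cover the remaining vertices of $B\setminus C$, of which there are at most $8\eta d$, by disjoint edges of $G$. In doing so, match vertices of $S$ into $C$, and match the other vertices outside $S$. These edges have nonnegative excess, so the uncovered part of $C$ is now no larger than the uncovered part of $S$.

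Both uncovered parts have size $(1+O(\eta))d$, and the bipartite graph between them has minimum degree at least $0.8d$. By Hall's theorem, it has a matching covering the rest of $C$. This contradicts Lemma \ref{l:nocover}.
\end{proof}

Let $\G_2$ consist of the members of $\G$ with at least two vertices in $C$. We bound the vertex degrees in $\G$ and $\G_2$, using that $d^2n^{k-3}=O(\varepsilon D)$.

First let $v\in C$. By Lemma \ref{l:ext}, only $O(\varepsilon D)$ members through $v$ contain no neighbor of $v$. At most $\theta D$ contain a neighbor outside $S$. A member of $\G$ through $v$ that meets $S$ has a second vertex in $C$, and there are $O(\varepsilon D)$ of these. So $v$ has degree at most $2\theta D$ in $\G$.

Now let $v\notin C$. Its degree in $\G_2$ is $O(\varepsilon D)$. A member of $\G\setminus\G_2$ through $v$ avoids $S$ and has exactly one vertex $x$ in $C$. Those for which $vx$ is an edge of $G$ number at most $0.91D$. The others number $O(\varepsilon D)$, by \eqref{e:nonkernel}.

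Thus $\G$ and $\G_2$ have maximum degrees at most $0.92D$ and $2\theta D$, respectively. Lemma \ref{l:few} gives
\begin{equation}\label{e:G}
|\G|\le\sum_{F\in\G}|F\cap C|\le|\G|+k|\G_2|\le(0.92+2k\theta+O(\eta))(r-1)D\le0.95(r-1)D.
\end{equation}

Add $r-1$ vertices outside $C\cup S$ to $S$, obtaining a set $S'$ of size $b-1$. Let $\Eb_b$ be the Erd\H{o}s barrier on $C$ and $S'$. It contains $\F\setminus\G$. It also contains the $k$-sets with one vertex in $C$, one in $S'\setminus S$, and the rest outside $C\cup S'$. None of these belongs to $\F\setminus\G$, and their number is
\[
(r-1)b\binom{n-2b+1}{k-2}\ge0.95(r-1)D.
\]
By \eqref{e:G}, we get $|\Eb_b|\ge|\F|$, and the sum of the degrees of the vertices of $C$ is at least as large in $\Eb_b$ as in $\F$. These vertices all have the same degree in $\Eb_b$, so that degree is at least $D$. Every other vertex has degree at least $\binom{n-b-1}{k-1}\ge D$. We may therefore take $\F'=\Eb_b$, which proves Theorem \ref{thm:small}.

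\section{Proof of the graph statement}\label{sec:graph}
We now prove Proposition \ref{p:graph}. Put $d'=(1-\eta)d$. By a standard form of Tutte's theorem (see \cite{lp}), there is a set $S_0$ such that more than $|S_0|$ odd components of $G-S_0$ are contained in $B$. Let $p=|S_0|$. Each such component has at least $d'+1-p$ vertices, so
\[
(p+1)(d'+1-p)\le|B|<2d'.
\]
The left side is at least $2d'$ for $1\le p\le d'-1$. Hence either $p=0$, which gives (i), or $d'-1<p<|B|$.

In the second case there are more than $d'$ such components, and $|B|\le d'+5\eta d$. So at most $2.5\eta d$ of them have three or more vertices. The singleton components form an independent set $I$ with $|I|\ge(1-4\eta)d$, and all neighbors of $I$ lie in $S_0$.

Let $S$ consist of the vertices with at least $0.9d$ neighbors in $I$. Each vertex of $I$ has at most $5\eta d$ non-neighbors in $S_0$, while each vertex of $S_0\setminus S$ has at least $d/20$ non-neighbors in $I$. It follows that $|S_0\setminus S|\le200\eta d$, and so $|S|=(1+O(\eta))d$.

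Finally, let $C$ consist of the vertices of $B\setminus S$ with at most $\theta d$ neighbors outside $S$. Then $I\subseteq C$ and $|C\setminus I|\le8\eta d$, and all the assertions in (ii) follow. \qed

\section{Linear codegree}\label{sec:linear}
Take $d_0$ and $\varepsilon$ from Theorem \ref{thm:small}, and suppose that Theorem \ref{thm:main} fails for this $d_0$. Then there is a sequence of counterexamples $\F$ with $n\to\infty$ and $d>\varepsilon n$. Asymptotic notation now refers to this sequence, and we pass to subsequences freely. We may assume that $d/n\to\delta>0$, that the density of $\F$ tends to a limit $\pi$, and that either $d<s$ throughout or $d\ge s$ throughout. Since $\F$ is a counterexample:
\begin{enumerate}
\item[(a)] $\F$ is not contained in a parity barrier;
\item[(b)] if $\delta<1/2$, then $\pi\ge\rho(\delta)$;
\item[(c)] if $d<s$, then $|\F|>|\Sb|$.
\end{enumerate}
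Note also that every vertex has degree at least $(\delta-o(1))\binom n{k-1}$.

\subsection{$[n]$ splits into at most two closed parts}
A \emph{link} between vertices $u$ and $v$ is a set $Z$ avoiding both, such that $\F[Z+u]$ and $\F[Z+v]$ have perfect matchings. The vertices are \emph{$(\beta,t)$-linked} if there are at least $\beta n^{tk-1}$ links of size $tk-1$ between them. We simply say \emph{linked} when $\beta>0$ and $t$ can be chosen independently of $n$ and of the vertices under discussion. A set is \emph{closed} if every two of its vertices are linked.

Adding a disjoint member of $\F$ to a link gives a link, so we may always increase $t$. Also, if $\Omega(n)$ vertices $w$ are linked to both $u$ and $v$, then $u$ and $v$ are linked. Indeed, we can take the union of $\{w\}$ with disjoint links between $u,w$ and between $w,v$.

The next lemma is essentially due to Han \cite{han}. We include a short proof.

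\begin{lemma}
There is a partition of $[n]$ into a bounded number of closed parts, each of size $\Omega(n)$.
\end{lemma}
\begin{proof}
For a small constant $\beta$, let $\Gamma$ be the graph of $(\beta,1)$-linked pairs. By the bound on vertex degrees, $\Gamma$ has independence number at most $c=\lceil2/\delta\rceil$. Each of the $(k-1)$-sets that form a member with $u$ does so with at least $d-1$ other vertices. So double counting shows that $\Gamma$ has minimum degree at least $\delta n/2$.

Every set $X$ of size $\Omega(n)$ has a closed subset of size at least $3^{-c}|X|$. To see this, suppose that every vertex of $X$ has at most $|X|/3$ non-neighbors in $X$. Then any two vertices of $X$ have $\Omega(n)$ common neighbors, so $X$ is closed. Otherwise, pass to the non-neighbors of a vertex that has more. This lowers the independence number, so it can happen at most $c$ times.

Remove such closed sets until fewer than $\delta n/4$ vertices remain. Each remaining vertex has $\Omega(n)$ neighbors in one of the removed sets, and so is linked to all of that set. Add it to that set. Two vertices added to the same set are linked through it.
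\end{proof}

Choose such a partition $V_1,\dots,V_m$ with $m$ as small as possible over all subsequences. We may assume that $|V_i|/n\to\mu_i$. The \emph{type} of a set $Q$ is the vector $(|Q\cap V_i|)_i$. We may also assume that each type is the type of either $\Omega(n^k)$ or $o(n^k)$ members of $\F$. In the first case we call the type, and every $k$-set of that type, \emph{robust}. Let $e_i$ denote the $i$th unit vector.

\begin{lemma}\label{l:types}
For each type $\tau$ of $(k-1)$-sets, exactly one of the types $\tau+e_i$ is robust. Moreover, $\mu_i\ge\delta$ for all $i$.
\end{lemma}
\begin{proof}
At least one of these types is robust, by the codegree condition. Suppose that $\tau+e_i$ and $\tau+e_j$ are both robust, with $i\ne j$, and let $u\in V_i$ and $v\in V_j$. Choose members $T+x$ and $T'+y$ of $\F$, where $T$ and $T'$ have type $\tau$, $x\in V_i$ and $y\in V_j$. Pair each $z\in T$ with a vertex $z'\in T'$ in the same part. Choose links for the pairs $(z,z')$, $(u,x)$ and $(v,y)$, keeping all these sets disjoint from each other and from $u,v$.

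The union of the two members and the $k+1$ links is a link between $u$ and $v$. Indeed, to cover it together with $u$, use $T+x$, and let the links cover $T'$, $u$ and $y$. The case of $v$ is symmetric. At each step a positive proportion of the choices is valid, so $u$ and $v$ are linked. Thus $V_i\cup V_j$ is closed, contradicting the minimality of $m$.

Since $\Omega(n^k)$ members meet $V_i$, some type $\tau+e_i$ is robust. By the first assertion, almost every set of type $\tau$ has only $o(n)$ extensions to a member of $\F$ by a vertex outside $V_i$. Hence $|V_i|\ge d-o(n)$.
\end{proof}

\begin{lemma}
We have $m\le2$.
\end{lemma}
\begin{proof}
Let $\mu_1$ be the largest $\mu_i$, and give $[m]^j$ the product measure defined by the $\mu_i$. Call a subset of $[m]^j$ a \emph{code} if no two of its elements differ in exactly one coordinate. By Lemma \ref{l:types}, the sequences of robust type form a code in $[m]^k$, and its measure is at least $\pi$.

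Fixing the last coordinate of a code gives $m$ pairwise disjoint codes. If their measures are $q_1,\dots,q_m$, then the original code has measure
\[
\sum_i\mu_iq_i\le\min\{\mu_1,\ \mu_1q_1+(1-\mu_1)(1-q_1)\}.
\]
If $\mu_1\le1/2$, this gives $\pi\le1/2$. If $\mu_1>1/2$, then induction on $j$ shows that a code in $[m]^j$ has measure at most $(1+(2\mu_1-1)^j)/2$, and so $\pi\le\rho(1-\mu_1)$.

If $m\ge3$, then $\delta\le1/3$ and $1-\mu_1\ge2\delta$. In both cases we get $\pi<\rho(\delta)$, contradicting (b).
\end{proof}

\subsection{Absorbing}
\begin{lemma}\label{l:abs}
For every $\gamma>0$ there is $\gamma'>0$ such that, for large $n$, some set $U$ of at most $\gamma n$ vertices has the following property. Every matching of robust members of $\F[[n]\setminus U]$ leaves more than $\gamma'n$ vertices of $[n]\setminus U$ uncovered.
\end{lemma}
\begin{proof}
If $m=1$, every $k$-set is robust, and we put $M_0=\emptyset$. If $m=2$, Lemma \ref{l:types} shows that, for some $i\in\{0,1\}$, the robust $k$-sets are those with $|Q\cap V_1|\equiv i\pmod2$. If $|V_1|\equiv is$, put $M_0=\emptyset$. Otherwise (a) provides a member that is not robust, and we let $M_0$ consist of it. In either case, the number of vertices of $V_1$ not covered by $M_0$ is congruent to $i(s-|M_0|)$ modulo $2$.

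Let $Q$ be a robust $k$-set. Choose a member of the same type, pair its vertices with those of $Q$ within the parts, and choose disjoint links of size $tk-1$ for these pairs. The member and the links form a set $A$ of size $h=tk^2$ such that both $\F[A]$ and $\F[A\cup Q]$ have perfect matchings. There are $\Omega(n^h)$ such sets, and only $o(n^h)$ of them contain a member of $\F$ that is not robust. Call the others \emph{absorbers} for $Q$.

Select each $h$-set independently with probability $\gamma_0n^{1-h}$, where $\gamma_0$ is a sufficiently small constant. By the Chernoff and Markov inequalities, with positive probability there are at most $2\gamma_0n$ selected sets, $O(\gamma_0^2n)$ intersecting pairs of them, and $\Omega(\gamma_0n)$ selected absorbers for every robust $Q$. Delete one set from each intersecting pair. Then delete the sets that meet $M_0$ and those that are not absorbers for any $Q$. We are left with a family $\mathcal A$ of disjoint sets which contains at least $\gamma_1n$ absorbers for each robust $Q$, for some constant $\gamma_1>0$.

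Choose $\gamma'\ll\gamma_2\ll\gamma_1$. Greedily take a matching $M_1$, disjoint from $M_0$ and $\mathcal A$, with $\lfloor\gamma_2n\rfloor$ members of each robust type. Let $U$ be the set of vertices in $M_0$, $M_1$ and $\mathcal A$.

Suppose that a matching of robust members outside $U$ leaves at most $\gamma'n$ vertices of $[n]\setminus U$ uncovered. Let $W$ consist of these vertices and those of $M_1$. Then $|W|=kr$ with $r\le\gamma_1n$. We claim that $W$ can be partitioned into robust $k$-sets. This is clear if $m=1$. If $m=2$, then $|W\cap V_1|\equiv ir\pmod2$, by the choice of $M_0$. Also, by the choice of $M_1$, the ratio $|W\cap V_1|/r$ lies between the least and greatest values of $|Q\cap V_1|$ over robust $Q$. The claim follows. Absorbing these $r$ sets into distinct sets of $\mathcal A$ gives a perfect matching, a contradiction.
\end{proof}

\subsection{$\F$ is close to the space barrier}
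\begin{lemma}\label{l:weights}
There are weights $w:[n]\to[0,1]$ with mean at most $1/k+o(1)$ such that at least $(\delta-o(1))n$ vertices have weight $1$, and all but $o(n^k)$ members of $\F$ have weight at least $1$.
\end{lemma}
\begin{proof}
Fix a small $\gamma>0$, and take $U$ and $\gamma'$ from Lemma \ref{l:abs}. Apply Fact \ref{f:cover} to the robust members outside $U$. We obtain weights $w_0$ on $[n]\setminus U$, with mean at most $(1-\gamma')/k+o(1)$, such that only $o(n^k)$ members of $\F$ outside $U$ have weight less than $1$. Call these members exceptional.

Let $\xi\to0$ slowly enough that there are $o(\xi^{k-1}n^k)$ exceptional members and $\xi n\to\infty$. Let $y$ be the largest weight among the $\lceil\xi n\rceil$ lightest vertices. Then $1-ky\ge\gamma'/2$ for large $n$. Some $(k-1)$-set of these lightest vertices lies in only $o(n)$ exceptional members. Hence at least $d-o(n)$ vertices either lie in $U$ or have weight at least $1-(k-1)y$.

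Put $w=1$ on $U$, and elsewhere put
\[
w(v)=\min\left\{1,\ \frac{\max\{w_0(v)-y,0\}}{1-ky}\right\}.
\]
Every member that is not exceptional has $w$-weight at least $1$, and at least $d-o(n)$ vertices have $w$-weight $1$. The mean of $w$ is at most $\gamma+(1/k-y+o(1))/(1-ky)=1/k+\gamma+o(1)$. Now let $\gamma\to0$ slowly.
\end{proof}

\begin{lemma}\label{l:close}
There is a set $S$ of $s$ vertices that meets all but $o(n^k)$ members of $\F$.
\end{lemma}
\begin{proof}
We may assume that the distribution of the weight of a random vertex converges weakly to a law $\mu$. Then $\mu$ has mean at most $1/k$, and $\mu(\{1\})\ge\delta$, so $\delta\le1/k$. Since having sum at least $1$ is a closed condition, we also have $\pi\le\Phi(\mu)$.

We claim that $\mu=\mathsf B_{1/k}$. This is immediate if $\delta=1/k$, so suppose that $\delta<1/k$. Write $\mu$ as a mixture of the point mass at $1$, with weight $\delta$, and a law $\mu'$. The mean of $\mu'$ is at most $x=(1/k-\delta)/(1-\delta)$, and
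\[
\Phi(\mu)=1-(1-\delta)^k(1-\Phi(\mu')).
\]
Replacing $\Phi(\mu')$ by $1-(1-x)^k$ on the right gives $\sigma$, and replacing it by $(kx)^k$ gives $\varphi(\delta)$. By (b), (c) and Lemma \ref{l:phi}, we have $\Phi(\mu)\ge\max\{\sigma,\rho(\delta)\}>\varphi(\delta)$. So $\Phi(\mu')\ge1-(1-x)^k$ and $\Phi(\mu')>(kx)^k$. Fact \ref{f:tail} now gives $\mu'=\mathsf B_x$, which proves the claim.

Let $S$ consist of the $s$ heaviest vertices. All but $o(n)$ of the other vertices have weight less than $1/k$, and the lemma follows.
\end{proof}

\subsection{Completing the matching}
Take $S$ from Lemma \ref{l:close}. All but $o(n^k)$ of the $k$-sets with exactly one vertex in $S$ belong to $\F$. If $d<s$, this follows from (c), which even shows that $\F$ contains almost all $k$-sets meeting $S$. If $d\ge s$, it follows by applying the codegree condition to the $(k-1)$-sets outside $S$.

Thus there is a set of $o(n)$ \emph{bad} vertices such that every other vertex lies in only $o(n^{k-1})$ omitted sets with exactly one vertex in $S$. We define a partition $[n]=X\cup Y$. A vertex that is not bad goes into $X$ if it lies in $S$, and into $Y$ otherwise.

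For a bad vertex $v$, apply the codegree condition to $v$ together with $k-2$ vertices outside $S$. This gives $\Omega(n^{k-1})$ members through $v$ whose other vertices are not bad and include at most one vertex of $S$. Put $v$ into $X$ if at least half of these members have no other vertex in $S$, and into $Y$ otherwise. Every bad vertex now lies in $\Omega(n^{k-1})$ members with exactly one vertex in $X$.

Put $t=|X|-s=o(n)$, and call $|F\cap X|-1$ the \emph{surplus} of a member $F$. It suffices to find a matching of size $o(n)$ with total surplus $t$. Indeed, we can then greedily cover the remaining bad vertices by members of surplus zero. This leaves $s'$ vertices of $X$ and $(k-1)s'$ vertices of $Y$, for some $s'=s-o(n)$. Splitting the latter into $k-1$ equal parts and applying Fact \ref{f:dh} completes a perfect matching.

If $t=0$, the empty matching will do. Suppose that $t=-r<0$. If $d\ge s$, then $\F[Y]$ has minimum codegree at least $d-|X|\ge r$. If $d<s$, then (c) gives
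\[
|\F[Y]|>\binom{|Y|}k-\binom{n-s+1}k=\binom{|Y|}k-\binom{|Y|-r+1}k.
\]
In both cases, Fact \ref{f:r} provides $r$ disjoint members of surplus $-1$.

Suppose that $t>0$. If $\Omega(n^k)$ members have surplus $1$, we choose $t$ of them greedily. This always applies when $d<s$. So we may assume that $d\ge s$ and that only $o(n^k)$ members have surplus $1$. The codegree condition for $(k-1)$-sets with two vertices in $X$ then gives $\Omega(n^k)$ members of surplus $2$. There are three cases.
\begin{itemize}
\item If $t$ is even, take $t/2$ disjoint members of surplus $2$.
\item If $t\le k-2$, take a $(k-1)$-set with $t+1$ vertices in $X$. Only $s-1<d$ vertices of $X$ lie outside it, so it extends by a vertex of $Y$ to a member of surplus $t$.
\item If $t$ is odd and $t\ge k-1$, then $\Pb(X,1)$ is a parity barrier. By (a), some member has odd surplus, which is at most $k-1\le t$. Add disjoint members of surplus $2$ to it.
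\end{itemize}
In every case $\F$ has a perfect matching. This contradiction proves Theorem \ref{thm:main}. \qed

\section{Concluding remarks}
Some lower bound on $d$ is needed in Theorem \ref{thm:main}. Let $k$ be even, and fix a $k$-set $B$ and a vertex $y\notin B$. The family of all $k$-sets that contain $y$ or avoid $B$ has minimum codegree $1$ and no perfect matching. It omits $(k+o(1))\binom n{k-1}$ sets. Every parity barrier of positive minimum codegree omits at least $(k+1-o(1))\binom n{k-1}$ sets, and the space barrier omits many more. We have not determined $m_{k-1}(n,k,d)$ for $1\le d<d_0$.

Both kinds of barrier are needed in Theorem \ref{thm:small} when $\ell=1$. For a fixed odd $b\ge3$ and large $n$, the family $\Eb_b$ is larger than $\Pb(A,0)$ with $|A|=b$, but its minimum vertex degree is smaller by $\Theta(n^{k-3})$.

For $\ell<k-1$ and $D$ beyond the range of Theorem \ref{thm:small}, further constructions enter. For example, consider the triples that meet a fixed set of $s+1$ vertices at most once. This family has no perfect matching, density $20/27+o(1)$, and minimum vertex degree $(4/9+o(1))\binom n2$. It is larger than every one of our three barriers with at least this minimum degree. It would be interesting to answer Question \ref{q} for all $D$ when $k=3$ and $\ell=1$.

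\end{document}
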